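\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{On the maximum number of edges in Ramsey-minimal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is $(t,r)$-minimal if every $r$-coloring of its edges contains a monochromatic $K_t$ and no proper subgraph has this property.
These Ramsey-minimal graphs are the edge-coloring counterparts of $k$-critical graphs.
R\"odl and Siggers proved in 2008 that there are $2^{\Omega(n^2)}$ of them on at most $n$ vertices, so they can have quadratically many edges.
We solve both the extremal and the counting problem asymptotically, for all $t\ge3$ and $r\ge2$.
If $R$ is the $r$-color Ramsey number of $K_t$, then the maximum number of edges and the binary logarithm of the number of such graphs both equal $\left(1-\frac1{R-1}+o(1)\right)\frac{n^2}{2}$.
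Thus the bound from Tur\'an's theorem, which is far from tight for $k$-critical graphs, is asymptotically tight here.
For triangles and two colors we show that the maximum is $\frac25n^2-\Theta(n\log n)$.
The key lemma embeds any blow-up of a fixed non-Ramsey graph in a Ramsey-minimal graph with only logarithmically many more vertices.
\end{abstract}

\section{Introduction}
Graphs in this paper are finite and simple, and $t\ge3$ and $r\ge2$ are fixed integers.
A \emph{coloring} of a graph assigns to each edge a color from $[r]=\{1,\dots,r\}$.
It is \emph{good} if it has no monochromatic $K_t$.
A graph is \emph{$(t,r)$-minimal} if it has no good coloring while each of its proper subgraphs has one.
We write $s$ for the largest integer such that $K_s$ has a good coloring, so $s+1$ is the $r$-color Ramsey number of $K_t$.

How dense can a minimal obstruction to coloring be?
For vertex colorings this is the problem of Erd\H{o}s on the maximum number $f_k(n)$ of edges in an $n$-vertex $k$-critical graph (see \cite{JT}).
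Constructions of Dirac \cite{D} and Toft \cite{T} show that $f_k(n)$ is quadratic for $k\ge4$.
Since a $k$-critical graph other than $K_k$ is $K_k$-free, it has at most $e(T_{k-1}(n))$ edges, where $T_m(n)$ is the $m$-partite Tur\'an graph.
This first bound is far from the truth.
Stiebitz \cite{St} lowered it to $e(T_{k-2}(n))$ for large $n$, and Luo, Ma and Yang \cite{LMY} lowered it by a further quadratic term.

We study the same question for edge colorings.
Let $g_{t,r}(n)$ be the maximum number of edges in a $(t,r)$-minimal graph with at most $n$ vertices, and let $N_{t,r}(n)$ be the number of such graphs up to isomorphism.
Burr, Erd\H{o}s and Lov\'asz \cite{BEL} showed that there are infinitely many $(t,2)$-minimal graphs, and Burr, Ne\v{s}et\v{r}il and R\"odl \cite{BNR} obtained $N_{t,2}(n)\ge2^{\Omega(n\log n)}$.
R\"odl and Siggers \cite{RS} proved that
\begin{equation}\label{equ:old}
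N_{t,r}(n)\ge 2^{cn^2}\mbox{ for some }c=c(t,r)>0\mbox{ and all large }n.
\end{equation}
There are only $2^{o(n^2)}$ graphs with $o(n^2)$ edges, so \eqref{equ:old} gives $g_{t,r}(n)=\Omega(n^2)$, the analogue of Toft's theorem.
Siggers \cite{Si1,Si2} extended \eqref{equ:old} to odd cycles and, for two colors, to non-bipartite 3-connected graphs.

As for upper bounds, a $(t,r)$-minimal graph other than $K_{s+1}$ is $K_{s+1}$-free.
Hence Tur\'an's theorem gives
\begin{equation}\label{equ:turan}
g_{t,r}(n)\le e(T_s(n))\mbox{ for all large }n.
\end{equation}
The results on $f_k(n)$ suggest that \eqref{equ:turan} should be improvable by a quadratic term.
Our first result shows that it is not.

\begin{thm}\label{Thm-general}
For all $t\ge3$ and $r\ge2$, we have $g_{t,r}(n)=e(T_s(n))-O(n\log n)$.
In particular, $\lim_{n\to\infty}g_{t,r}(n)/n^2$ exists and equals $\frac12\left(1-\frac1s\right)$.
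\end{thm}

Our second result finds the best constant in \eqref{equ:old} and describes a typical Ramsey-minimal graph.

\begin{thm}\label{Thm-count}
For all $t\ge3$ and $r\ge2$, we have $N_{t,r}(n)=2^{\left(1-\frac1s+o(1)\right)n^2/2}$.
Moreover, for each $\epsilon>0$, all but a proportion $o(1)$ of these graphs can be made $s$-partite by deleting at most $\epsilon n^2$ edges.
\end{thm}

Our third result concerns the cases $(t,r)=(3,2),(3,3),(4,2)$, where $s=5,16,17$ respectively by Greenwood and Gleason \cite{GG}.
In the first two cases the error term in Theorem~\ref{Thm-general} has the right order.

\begin{thm}\label{Thm-small}
We have
$$g_{3,2}(n)=\frac25n^2-\Theta(n\log n)\mbox{~~and~~}g_{3,3}(n)=\frac{15}{32}n^2-\Theta(n\log n).$$
Also $\frac8{17}n^2-O(n\log n)\le g_{4,2}(n)\le\frac8{17}n^2-\Omega\left(\frac{n\log n}{\log\log n}\right)$.
\end{thm}

These theorems are about edge colorings only.
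They do not improve the bounds on $f_k(n)$, and we do not resolve the questions on $f_k(n)$ raised in \cite{LMY}.

All the lower bounds come from Lemma~\ref{key}.
Its plan is that of the Toft graph \cite{T}: auxiliary vertices select one vertex on each side of a dense bipartite graph, and an edge between the selected vertices cannot be colored.
Selection gadgets for edge colorings appear in \cite{RS,Si2}.
If each selectable vertex has its own auxiliary vertices, then a constant factor is lost in the density.
For 4-critical graphs such private vertices cannot be avoided, by the key lemma of \cite{LMY}.
Our new ingredient is a selector with only $O(\log n)$ vertices, in which the colors of the edges at a vertex check its binary address.
The upper bounds in Theorem~\ref{Thm-small} start, as in \cite{LMY}, from the stability theorem of F\"uredi \cite{F}, and then use the set-pairs inequality of Bollob\'as \cite{B}.

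We write $N(v)$ for the neighborhood of $v$ and $G[X]$ for the subgraph of $G$ induced by $X$.
Logarithms are to base 2.
Constants in asymptotic notation may depend on $t$ and $r$.

The paper is arranged as follows.
Section~2 contains the key lemma.
We deduce Theorems~\ref{Thm-general} and \ref{Thm-count} in Section~3, and prove Theorem~\ref{Thm-small} in Section~4.

\section{Key lemma}
The following lemma says that dense graphs of a certain shape can be completed to $(t,r)$-minimal graphs with very few new vertices.
When $\ell=p=1$, the graph $H$ is simply a blow-up of $F$.
Larger $\ell$ and $p$ are needed only for Theorem~\ref{Thm-count}.

\begin{lem}\label{key}
Let $F$ be a graph on $[m]$ with a good coloring and no isolated vertices, and let $1\le p\le\ell$ be integers.
There is a constant $C=C(t,r,F,\ell)$ such that the following holds.
Let $H$ be a graph whose vertex set is partitioned into nonempty independent sets $V_1,\dots,V_m$, each of which is partitioned into blocks of size $\ell$.
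Suppose that for all $i<j$,
\begin{itemize}
\item if $ij\notin E(F)$, then there is no edge between $V_i$ and $V_j$, and
\item if $ij\in E(F)$, then each vertex of $V_i$ has exactly $p$ neighbors in each block of $V_j$.
\end{itemize}
Then $H$ is an induced subgraph of a $(t,r)$-minimal graph with at most $|V(H)|+C\log|V(H)|$ vertices.
\end{lem}

\subsection{Prescribing colorings}
We use the pattern gadgets of Boyadzhiyska, Clemens and Gupta, which build on the signal senders of \cite{BEL,RS}.

\begin{lem}[Boyadzhiyska, Clemens and Gupta \cite{BCG}]\label{pattern}
Let $W$ be a graph and let $\mathcal D$ be a nonempty set of good colorings of $W$ which is closed under permuting the colors.
Then $W$ is an induced subgraph of a graph $P$ such that the restrictions to $W$ of the good colorings of $P$ are exactly the members of $\mathcal D$.
\end{lem}

To control the number of new vertices, we apply this lemma only to graphs of bounded size.
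Suppose that the edge set of a graph $B$ is partitioned into \emph{groups} $\Gamma_1,\dots,\Gamma_q$, where $q\ge1$, and that each group is given a nonempty set of allowed colorings.
A coloring of $B$ is \emph{legal} if its restriction to each group is allowed.

\begin{lem}\label{control}
Suppose that each group has at most $b$ edges and that every legal coloring of $B$ is good.
Then $B$ is an induced subgraph of a graph $B^+$ with $|V(B)|+O_b(q)$ vertices such that
\begin{itemize}
\item[(i)] every legal coloring of $B$ extends to a good coloring of $B^+$, and
\item[(ii)] every good coloring of $B^+$ is legal on $B$ after a permutation of the colors.
\end{itemize}
\end{lem}
\begin{proof}
Form $B'$ from $B$ by adding a matching $M=\{e_1,\dots,e_r\}$ on new vertices.
Extend each legal coloring to $B'$ by giving $e_c$ the color $c$.
Let $W_i$ be the subgraph of $B'$ induced by the ends of the edges in $M\cup\Gamma_i$.
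Let $\mathcal D_i$ consist of the restrictions to $W_i$ of the extended legal colorings, together with their images under color permutations.
Apply Lemma~\ref{pattern} to $W_i$ and $\mathcal D_i$ to get $P_i$, using new vertices for $V(P_i)\setminus V(W_i)$.
Let $B^+$ be the union of $B'$ and all the $P_i$.
Each $W_i$ has at most $2r+2b$ vertices, so there are boundedly many pairs $(W_i,\mathcal D_i)$ up to isomorphism.
Hence we may take each $P_i$ to have $O_b(1)$ vertices.

Since $W_i$ is induced in both $B'$ and $P_i$, every clique of $B^+$ lies in $B'$ or in some $P_i$.
So (i) follows by extending the coloring to each $P_i$ separately.
In a good coloring of $B^+$, the restriction to each $W_i$ lies in $\mathcal D_i$.
In particular the edges of $M$ have distinct colors, and we may permute the colors so that each $e_c$ has color $c$.
A member of $\mathcal D_i$ with these colors on $M$ is the restriction of an extended legal coloring.
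Thus each $\Gamma_i$ has an allowed coloring, which proves (ii).
\end{proof}

\subsection{Selectors}
Let $D$ be a set of vertices in a colored graph.
A \emph{labeling} $\lambda:D\to[r]$ is \emph{safe} if, for every $c\in[r]$, there is no $K_{t-1}$ inside $D$ whose edges all have color $c$ and whose vertices all have label $c$.
Equivalently, if we join a new vertex $x$ to $D$ and give each edge $xy$ the color $\lambda(y)$, then $x$ lies in no monochromatic $K_t$.
This viewpoint comes from the study of minimum degrees of Ramsey-minimal graphs \cite{BEL,FGLPS}.

\begin{lem}\label{pin}
For each $c\in[r]$ there is a graph $L_c$ with a fixed good coloring and a root vertex, such that $V(L_c)$ has a safe labeling and every safe labeling gives the root the label $c$.
\end{lem}
\begin{proof}
Take the complete graph on $[t-1]^r$ with the usual product coloring, in which the color of an edge is the first coordinate where its ends differ.
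Each color class is $(t-1)$-partite, so the coloring is good.

We claim that there is no safe labeling.
In a safe labeling, one of the $t-1$ sets obtained by fixing the first coordinate avoids the label 1, since otherwise we could pick a vertex with label 1 from each set.
Inside this set we can likewise fix the second coordinate so as to avoid the label 2.
After $r$ steps we reach a vertex with no label, a contradiction.

Now delete edges one at a time until a safe labeling first exists.
This happens at some point because $t-1\ge2$.
Let $yy'$ be the last deleted edge and let $c_0$ be its color.
Any safe labeling of the resulting graph becomes unsafe when $yy'$ is restored, so it gives $y$ the label $c_0$.
Take $y$ as the root, and permute the colors so that $c_0$ becomes $c$.
\end{proof}

We build colored graphs by two operations.
To \emph{pin} a vertex $y$ to $c$ is to add a new copy of $L_c$ whose root is identified with $y$.
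To add a \emph{$c$-link} with ends $y$ and $z$ is to add $t-3$ new vertices, make them form a $K_{t-1}$ of color $c$ together with $y$ and $z$, and pin each of the new vertices to $c$.

Let $\alpha\ne\beta$ be two colors and let $\Sigma_1,\dots,\Sigma_h$ be finite nonempty alphabets.
The \emph{selector} $S$ with \emph{main color} $\alpha$ is defined as follows.
Start with vertices $y_0,\dots,y_h$ and $z_{i,a}$, where $i\in[h]$ and $a\in\Sigma_i$.
We call $y_h$ the \emph{output}.
Add disjoint cliques $Q_1,\dots,Q_r$ of order $t-2$, where $Q_\alpha$ contains the output and all other vertices are new.
Give the edges of each $Q_c$ the color $c$.
Then do the following.
\begin{itemize}
\item[(S1)] Pin $y_0$ to $\alpha$. For each $c$, pin every vertex of $Q_c$ other than the output to $c$.
\item[(S2)] For all $i\in[h]$ and $a\in\Sigma_i$, add an $\alpha$-link with ends $y_{i-1},z_{i,a}$ and a $\beta$-link with ends $z_{i,a},y_i$.
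\item[(S3)] For each vertex $y$ among $y_1,\dots,y_h$ and the $z_{i,a}$, and each $c\notin\{\alpha,\beta\}$, add a new vertex $y'$, pin it to $c$, and add a $c$-link with ends $y,y'$.
\end{itemize}
The edge $y_{i-1}z_{i,a}$ is the \emph{switch} of the letter $a$ in position $i$.
Each switch may keep the color $\alpha$, in which case it is \emph{on}, or be recolored $\beta$, in which case it is \emph{off}.
All other colors stay fixed.
For a word $w\in\Sigma_1\times\dots\times\Sigma_h$, let
$$D(w):=V(S)\setminus\{z_{i,a}: i\in[h],\ a\ne w_i\}.$$
We say that $w$ is \emph{active} if the switch $y_{i-1}z_{i,w_i}$ is on for every $i\in[h]$.

\begin{lem}\label{selector}
For every setting of the switches, the coloring of $S$ is good and each word $w$ satisfies the following.
\begin{itemize}
\item[(i)] If $w$ is active, then every safe labeling of $D(w)$ gives all vertices of $Q_c$ the label $c$, for each $c\in[r]$.
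\item[(ii)] There is a safe labeling of $D(w)$ in which the output has label $\alpha$ if $w$ is active and $\beta$ otherwise, and all other vertices of each $Q_c$ have label $c$.
\end{itemize}
\end{lem}
\begin{proof}
The ends of the links induce a bipartite graph.
The rest of $S$ is attached to this graph along single vertices or edges, or is disjoint from it.
So every clique with at least two vertices lies in a link, in some $Q_c$, or in a copy of some $L_c$.
The first two kinds have fewer than $t$ vertices, and hence the coloring is good.

Write $z_i:=z_{i,w_i}$.
In a safe labeling of $D(w)$, every vertex pinned to $c$ has label $c$.
By (S3), each $y_i$ and $z_i$ then has label $\alpha$ or $\beta$.
Suppose that $w$ is active and $y_{i-1}$ has label $\alpha$.
The $\alpha$-link between $y_{i-1}$ and $z_i$ forces the label $\beta$ on $z_i$, and then the $\beta$-link forces the label $\alpha$ on $y_i$.
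Since $y_0$ is pinned to $\alpha$, the output has label $\alpha$.
Together with (S1), this proves (i).

For (ii), label each copy of each $L_c$ safely.
It remains to label $y_i$ and $z_i$ for $i\in[h]$.
Let $j$ be the first position such that $y_{j-1}z_j$ is off, and let $j=h+1$ if $w$ is active.
Give $(z_i,y_i)$ the labels $(\beta,\alpha)$ for $i<j$ and $(\alpha,\beta)$ for $i\ge j$.
A copy of $K_{t-1}$ which is not inside a copy of some $L_c$ must be a link.
The two ends of each link inside $D(w)$ have different labels, except for the link with ends $y_{j-1},z_j$ when $j\le h$.
There both labels are $\alpha$, but the edge $y_{j-1}z_j$ has color $\beta$.
So the labeling is safe.
\end{proof}

\subsection{The proof of Lemma \ref{key}}
\begin{proof}[\bf Proof of Lemma \ref{key}]
Fix a good coloring $\chi$ of $F$ and let $d:=\lceil\log|V(H)|\rceil$.
For any nonempty set $X$ with $|X|\le2^d$, we can partition $\{0,1\}^d$ into $|X|$ subcubes by repeated halving.
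Describing subcubes by strings, we give each element of $X$ an \emph{address} in $\{0,1,*\}^d$, so that every binary string agrees with exactly one address outside the positions of its stars.

For each edge $e=ij$ of $F$ with $i<j$, take two selectors $S_e^i$ and $S_e^j$ with main color $\chi(e)$ and $h=d+1$.
In both of them the first $d$ alphabets are $\{0,1,*\}$.
\begin{itemize}
\item The last alphabet of $S_e^i$ has one letter, whose switch we call the \emph{main switch} of $e$.
Give addresses to the vertices of $V_i$.
The word of $u\in V_i$ is its address followed by this letter.
\item The last alphabet of $S_e^j$ is $[\ell]$.
Give addresses to the blocks of $V_j$, and number the vertices of each block by $[\ell]$.
The word of $v\in V_j$ is the address of its block followed by its number.
\end{itemize}
Form $B_e$ by identifying the two copies of $Q_c$ for each $c$, in such a way that the two outputs are identified.
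The two selectors share no other vertices.
Let $B$ be the disjoint union of the graphs $B_e$.

Declare a coloring of $B$ legal if it comes from a setting of the switches such that
\begin{itemize}
\item[(L1)] in each of the first $d$ positions of each selector, the switch of $*$ and exactly one of the switches of $0$ and $1$ are on,
\item[(L2)] for each $e=ij$ with $i<j$, exactly $\ell-p+1$ switches in the last position of $S_e^j$ are on, and
\item[(L3)] exactly one main switch is on.
\end{itemize}
These conditions concern disjoint groups of at most $\max\{3,\ell,e(F)\}$ edges.
Each edge which is not a switch forms a group with a single allowed color.
Every clique of $B$ lies in one selector, so legal colorings are good by Lemma~\ref{selector}.
The graph $B$ has $O_{F,\ell}(d)$ vertices and edges.
Hence Lemma~\ref{control} gives a graph $B^+$ with at most $C\log|V(H)|$ vertices.

Let $G$ be obtained from the disjoint union of $H$ and $B^+$ as follows.
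For each $e\in E(F)$, each end $i$ of $e$ and each $x\in V_i$, join $x$ to the set $D(w)$ in $S_e^i$, where $w$ is the word of $x$ for this selector.
We call $x$ \emph{active for $e$} if $w$ is active.

We first show that $G$ has no good coloring.
Suppose it has one.
After permuting the colors, we may assume that it is legal on $B$.
Let $e=ij$ with $i<j$ be the edge whose main switch is on.
By (L1) and (L2), one vertex $u\in V_i$ and $\ell-p+1$ vertices in one block of $V_j$ are active for $e$.
As $u$ has only $\ell-p$ non-neighbors in this block, it has an active neighbor $v\in V_j$.
Let $c$ be the color of $uv$.
The colors of the edges from $u$ and $v$ to their selectors form safe labelings.
By Lemma~\ref{selector}(i), all edges from $u$ and $v$ to the clique $Q_c$ of $B_e$ have color $c$.
So $Q_c$, $u$ and $v$ form a monochromatic $K_t$, a contradiction.

Next we show that $G-uv$ has a good coloring for every $uv\in E(H)$.
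Say $u\in V_i$ and $v\in V_j$ with $i<j$, and let $e=ij$.
Choose a legal coloring of $B$ in which the vertices active for $e$ are exactly $u$, $v$, and the $\ell-p$ non-neighbors of $u$ in the block of $v$.
Extend it to a good coloring of $B^+$.
Give all edges between $V_a$ and $V_b$ the color $\chi(ab)$.
Color the edges from each vertex of $H$ to each of its selectors by the labeling in Lemma~\ref{selector}(ii).

Let $K$ be a monochromatic $K_t$ in this coloring of $G$.
It does not lie in $B^+$, and it does not lie in $H$ because $\chi$ is good.
So $K$ consists of a nonempty clique of some $B_f$, say $f=ab$, and one or two vertices of $V_a\cup V_b$.
Since the labelings are safe, there are two such vertices, say $x\in V_a$ and $x'\in V_b$.
Thus $K$ has color $\chi(f)$.
The common neighbors of $x$ and $x'$ in $B_f$ induce the disjoint union of $Q_1,\dots,Q_r$, so $K-x-x'=Q_c$ for some $c$.
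For $c\ne\chi(f)$ the edges from $x$ to $Q_c$ have color $c$, and hence $c=\chi(f)$.
Then $K$ contains the output, so both $x$ and $x'$ are active for $f$.
By (L3) we get $f=e$, and by the choice of the active vertices we get $xx'=uv$.
Therefore the coloring of $G-uv$ is good.

Finally, let $G'$ be a $(t,r)$-minimal subgraph of $G$.
It contains every edge of $H$, and so also every vertex of $H$.
As $H$ is induced in $G$, it is induced in $G'$.
\end{proof}

\section{The general case: $(t,r)$-minimal}
Theorem~\ref{Thm-general} follows at once from the key lemma.

\begin{proof}[\bf Proof of Theorem \ref{Thm-general}]
Apply Lemma~\ref{key} with $F=K_s$, $\ell=p=1$ and $H=T_s(n-\lceil C\log n\rceil)$.
For large $n$ we obtain a $(t,r)$-minimal graph with at most $n$ vertices and at least
$$e(H)\ge e(T_s(n))-n\lceil C\log n\rceil$$
edges.
The upper bound is \eqref{equ:turan}.
\end{proof}

For Theorem~\ref{Thm-count} we need two known results.
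The first will also be used in Section~4.

\begin{lem}[F\"uredi \cite{F}]\label{stability}
If $G$ is an $n$-vertex $K_{s+1}$-free graph with $e(G)\ge e(T_s(n))-\mu$, then $V(G)$ has a partition $V_1,\dots,V_s$ with $\sum_{i=1}^s e(G[V_i])\le\mu$.
\end{lem}

The second is the container theorem for $K_{s+1}$-free graphs \cite{BMS,ST}, combined with the graph removal lemma.

\begin{lem}\label{containers}
For each $\delta>0$ and all large $n$, there is a family $\mathcal G$ of $2^{o(n^2)}$ graphs on $[n]$ such that every $K_{s+1}$-free graph on $[n]$ is a subgraph of a member of $\mathcal G$, and every member of $\mathcal G$ can be made $K_{s+1}$-free by deleting at most $\delta n^2$ edges.
\end{lem}

\begin{proof}[\bf Proof of Theorem \ref{Thm-count}]
Fix $p$, and let $C$ be given by Lemma~\ref{key} for $F=K_s$ and $\ell=2p$.
Let $a$ be the largest multiple of $2p$ with $sa+C\log n\le n$.
Fix disjoint sets $V_1,\dots,V_s$ of size $a$, divided into blocks of size $2p$.
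On this vertex set there are exactly $\binom{2p}{p}^{\binom s2a^2/(2p)}$ graphs $H$ as in Lemma~\ref{key}.
Each of them is an induced subgraph of a $(t,r)$-minimal graph with at most $n$ vertices.
An induced embedding determines $H$, so one such graph serves at most $n^n$ choices of $H$.
Using $\binom{2p}p\ge2^{2p}/(2p+1)$, we get
$$\log N_{t,r}(n)\ge\left(1-\frac{\log(2p+1)}{2p}\right)\binom s2a^2-n\log n.$$
Here $a=n/s-o(n)$, and $p$ can be arbitrarily large.
Hence
\begin{equation}\label{equ:count}
\log N_{t,r}(n)\ge e(T_s(n))-o(n^2).
\end{equation}

A $(t,r)$-minimal graph has no isolated vertices.
So, by adding isolated vertices, we may regard the graphs counted by $N_{t,r}(n)$, apart from $K_{s+1}$, as distinct $K_{s+1}$-free graphs on $[n]$.
Fix $\delta>0$ and take $\mathcal G$ from Lemma~\ref{containers}.
Its members have at most $e(T_s(n))+\delta n^2$ edges, so $\log N_{t,r}(n)\le e(T_s(n))+\delta n^2+o(n^2)$.
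As $\delta$ is arbitrary, this proves the first assertion.

Now take $\delta=\epsilon/3$.
By \eqref{equ:count}, only a proportion $o(1)$ of our graphs lie in a member of $\mathcal G$ with fewer than $e(T_s(n))-\delta n^2$ edges.
From any other member we can delete at most $\delta n^2$ edges to get a $K_{s+1}$-free graph with at least $e(T_s(n))-2\delta n^2$ edges.
By Lemma~\ref{stability}, deleting at most $2\delta n^2$ further edges makes it $s$-partite.
This proves the second assertion.
\end{proof}

\section{The small cases}
In this section $(t,r,s)$ is one of $(3,2,5)$, $(3,3,16)$ and $(4,2,17)$, and we prove Theorem~\ref{Thm-small}.
The idea is that a nearly complete $s$-partite graph has very few good colorings.
So the vertices of a dense $(t,r)$-minimal graph must be told apart by small sets of neighbors, much like the addresses in Section~2.

\subsection{Two lemmas}
The first lemma is a well-known consequence of the values in \cite{GG}.

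\begin{lem}\label{regular}
In a good coloring of $K_s$, each vertex is incident to exactly $(s-1)/r$ edges of each color.
\end{lem}
\begin{proof}
The vertices joined to a given vertex in color $c$ span no $K_{t-1}$ of color $c$ and no $K_t$ of another color.
In the three cases, their number is therefore at most $2$, $R(3,3)-1=5$ and $R(3,4)-1=8$, respectively.
Each of these bounds equals $(s-1)/r$, so equality holds for every color.
\end{proof}

\begin{lem}[Bollob\'as \cite{B}]\label{pairs}
Let $A_1,\dots,A_m$ be sets of size at most $a$ and let $B_1,\dots,B_m$ be sets of size at most $b$.
If $A_i\cap B_j=\emptyset$ holds exactly when $i=j$, then $m\le\binom{a+b}b$.
\end{lem}

\subsection{The proof of Theorem \ref{Thm-small}}
\begin{proof}[\bf Proof of Theorem \ref{Thm-small}]
The lower bounds on $g_{t,r}(n)$ are given by Theorem~\ref{Thm-general}.
Let $n$ be large, and put
$$\mu:=\frac{n\log n}{10^5}\mbox{~~if }t=3,\qquad \mu:=\frac{n\log n}{10^5\log\log n}\mbox{~~if }t=4.$$
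Suppose for a contradiction that some $(t,r)$-minimal graph with at most $n$ vertices has at least $e(T_s(n))-\mu$ edges.
Add isolated vertices to it to get an $n$-vertex graph $G$.
Then $G$ is $K_{s+1}$-free and has no good coloring, while $G-x$ has a good coloring for every non-isolated vertex $x$.

Take the partition $V_1,\dots,V_s$ from Lemma~\ref{stability}.
At least $e(T_s(n))-2\mu$ edges join different parts.
The number of pairs of vertices in different parts is
$$\left(1-\frac1s\right)\frac{n^2}2-\frac12\sum_{i=1}^s\left(|V_i|-\frac ns\right)^2\le e(T_s(n)).$$
So $|V_i|=n/s+o(n)$ for each $i$, and at most $2\mu$ of these pairs are non-adjacent.
Let $m(v)$ be the number of non-neighbors of $v$ outside its own part.
Then $\sum_v m(v)\le4\mu$.
Define
$$Y:=\{v:m(v)>n/1000\},\qquad U_i:=V_i\setminus Y,\qquad U:=U_1\cup\dots\cup U_s.$$
We have $|Y|\le4000\mu/n$.
Since $s\le17$ and $17/1000<1/17$, it follows that
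\begin{equation}\label{equ:common}
\mbox{any at most $s$ vertices of $U\setminus U_i$ have at least two common neighbors in $U_i$.}
\end{equation}
In particular each $U_i$ is independent, as an edge inside $U_i$ would extend greedily to a $K_{s+1}$.

Fix $x\in U_1$ and a good coloring $\varphi$ of $G-x$.

\medskip
\noindent{\bf Claim 1.} \emph{There is a good coloring $\chi$ of $K_s$ such that, for all $i\ne j$, every edge of $G-x$ between $U_i$ and $U_j$ has color $\chi(ij)$.}
\medskip

Let $vu$ and $vu'$ be edges of $G-x$ with $u,u'\in U_i$ and $v\in U_j$.
By \eqref{equ:common}, we can greedily choose a clique $Z$ in $G-x$, with one vertex in each of the other $s-2$ sets $U_k$, all of whose vertices are adjacent to $u$, $u'$ and $v$.
Both $Z\cup\{v,u\}$ and $Z\cup\{v,u'\}$ span a $K_s$.
Applying Lemma~\ref{regular} at $v$ in these two cliques gives $\varphi(vu)=\varphi(vu')$.
Thus any two edges between $U_i$ and $U_j$ with a common end have the same color.
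By \eqref{equ:common}, the bipartite graph between $U_i\setminus\{x\}$ and $U_j\setminus\{x\}$ is connected, so it has a single color $\chi(ij)$.
The coloring $\chi$ is good because it appears on $Z\cup\{v,u\}$.
This proves Claim~1.

\medskip
Let $c\in[r]$, and let $T\subseteq Y$ satisfy $1\le|T|\le t-2$.
Call $Z\subseteq N(x)\cap U$ a \emph{witness} for $(c,T)$ if $T\cup Z$ spans a $K_{t-1}$ of color $c$ under $\varphi$, and $\chi(1j)=c$ whenever $Z$ meets $U_j$.
Choose one witness for each pair $(c,T)$ which has one.
Let $A_x$ be the union of $N(x)\cap Y$ and the chosen witnesses.
Then $A_x\subseteq N(x)\setminus U_1$ and
\begin{equation}\label{equ:A}
|A_x|\le|Y|+r(t-2)|Y|^{t-2}.
\end{equation}

\medskip
\noindent{\bf Claim 2.} \emph{No vertex $x'\in U_1\setminus\{x\}$ is adjacent to all vertices of $A_x$.}
\medskip

Suppose that $x'$ is such a vertex.
Extend $\varphi$ to $G$ by giving each edge $xy$ the color $\chi(1j)$ if $y\in U_j$, and the color $\varphi(x'y)$ if $y\in Y$.
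This coloring has a monochromatic $K_t$, say of color $c$.
Its vertex set is $\{x\}\cup T\cup Z$ for some $T\subseteq Y$ and $Z\subseteq U$.
If $T$ is empty, then $\chi$ is not good.
If $Z$ is empty, then $\{x'\}\cup T$ spans a monochromatic $K_t$ in $G-x$.
So both sets are nonempty, and $Z$ is a witness for $(c,T)$.
Let $Z'\subseteq A_x$ be the chosen witness for this pair.
By Claim~1, all edges from $x'$ to $Z'$ have color $c$.
Hence $\{x'\}\cup T\cup Z'$ spans a monochromatic $K_t$ in $G-x$.
This contradiction proves Claim~2.

\medskip
We have now defined $A_x$ for every $x\in U_1$.
Let $X:=\{x\in U_1:m(x)\le200\mu/n\}$.
At most $n/50$ vertices have $m(v)>200\mu/n$, so $|X|\ge n/30$.
For $x\in X$, let
$$B_x:=(Y\cup U_2\cup\dots\cup U_s)\setminus N(x).$$
Clearly $A_x\cap B_x=\emptyset$, and Claim~2 shows that $A_x\cap B_{x'}\ne\emptyset$ for distinct $x,x'\in X$.
Let $a$ and $b$ be the largest sizes of the sets $A_x$ and $B_x$, respectively, over $x\in X$.
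Then $b\le|Y|+200\mu/n\le4200\mu/n$, and Lemma~\ref{pairs} gives
\begin{equation}\label{equ:final}
\frac n{30}\le\binom{a+b}b.
\end{equation}

If $t=3$, then $a\le4|Y|\le16000\mu/n$ by \eqref{equ:A}, and so
$$\binom{a+b}b\le2^{a+b}\le2^{20200\mu/n}=n^{0.202}.$$
If $t=4$, then $a+b\le(\log n)^2$ by \eqref{equ:A}, and so
$$\binom{a+b}b\le(\log n)^{2b}\le2^{8400(\mu/n)\log\log n}=n^{0.084}.$$
Both bounds contradict \eqref{equ:final}.
Therefore $g_{t,r}(n)<e(T_s(n))-\mu$ for all large $n$, which completes the proof.
\end{proof}

The proof above depends on Lemma~\ref{regular}, and we have no substitute for it when the Ramsey number is unknown.
It would be interesting to decide whether
$$\frac{e(T_s(n))-g_{t,r}(n)}{n}\to\infty$$
for all $t\ge3$ and $r\ge2$, and to close the gap of a factor $\log\log n$ for $(t,r)=(4,2)$.

\end{document}
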